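\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{claim}{\refstepcounter{claim}%
\par\medskip\noindent{\it Claim~\theclaim.~}}{\par\medskip}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclaim.~}}%
{$\,\triangleleft$\par\medskip}

\newcommand{\prob}[1]{\mathsf{P}[#1]}
\newcommand{\cprob}[2]{\mathsf{P}[#1\mid #2]}
\newcommand{\mean}{\mathsf{E}}
\newcommand{\bind}{\mathrm{Bin}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cE}{\mathcal{E}}

\title{Canonization of a random graph by counting walks:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

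\begin{document}

\maketitle

\begin{abstract}
Verbitsky and Zhukovskii proved that, in almost every graph, the numbers of
walks of lengths 1, 2, and 3 starting at a vertex tell this vertex apart from
all others, whereas lengths 1 and 2 do not suffice. Their proof of the second
statement is a long variance computation that rests on a two-dimensional local
limit theorem. We give a short proof of both statements that needs no limit
theorem and no variance. Degree-preserving switchings make the labels of about
$n/4$ vertices independent, and the birthday paradox then forces two of them
to coincide. The argument also bounds the exceptional probability in the second
statement by $O(n^{-1/2}\log n)$.
\end{abstract}

\section{Introduction}\label{s:intro}

Given a graph $G$ and a vertex $x$, write $w^G_k(x)$ for the number of
\emph{walks of length $k$ from $x$}, that is, of sequences $x=x_0,x_1,\ldots,x_k$
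in which consecutive vertices are adjacent. We regard
$\bw^G_k(x)=(w^G_1(x),\ldots,w^G_k(x))$ as a \emph{label} of $x$.
By $G(n,1/2)$ we mean a uniformly random graph with vertex set $[n]=\{1,\ldots,n\}$.
The purpose of this paper is to give a simple proof of the main theorem of
Verbitsky and Zhukovskii \cite[Theorem~1]{VZ}.

\begin{theorem}\label{thm:main}
Let $G=G(n,1/2)$.
\begin{enumerate}[\bf 1.]
\item
The labels $\bw^G_3(x)$, $x\in[n]$, are pairwise distinct with probability $1-O(n^{-1/2})$.
\item
The labels $\bw^G_2(x)$, $x\in[n]$, are pairwise distinct with probability $O(n^{-1/2}\log n)$.
\end{enumerate}
\end{theorem}

\noindent
Part 1 is exactly as in \cite{VZ}. In Part 2, the bound stated there is $o(1)$.

Isomorphisms preserve walk counts, and the vectors $w^G_2$ and $w^G_3$ are obtained
from the degree vector by applying the adjacency matrix once and twice.
Part 1 thus canonizes almost all graphs by two matrix-vector multiplications,
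giving an alternative to the classical algorithm of Babai, Erd\H{o}s, and
Selkow \cite{BES}. Part 2 says that the second multiplication cannot be dropped.

Part 1 first appeared, with a weaker probability bound, in \cite{ESA}.
An analog for closed walks is due to Fuhlbr\"uck, K\"obler, Verbitsky, and
Zhukovskii \cite{FKVZ}, and other short labels made of sums of degrees are
studied by Rybicki, Verbitsky, and Zhukovskii \cite{RVZ}.
The only earlier proof of Part 2 that we know is the one in \cite{VZ}.
It applies the second moment method to the number of vertex pairs with equal labels.
For this, the probability of one coincidence and the joint probability of two
coincidences must both be found up to a factor of $1+o(1)$. The latter takes
an analysis of a covariance matrix, a multivariate central limit theorem, and
Mukhin's passage from integral to local limit theorems \cite{Mukhin}.
Our proof determines neither probability, and so it does not recover the
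asymptotics for the expected number of coincidences obtained along the way in \cite{VZ}.
Apart from Cauchy--Schwarz, its only outside ingredients are the inequalities
of Hoeffding and of Erd\H{o}s--Littlewood--Offord.

\paragraph{Outline of proofs.}
Both parts use the same observation (Lemma \ref{lem:degrees}): a weighted sum of
vertex degrees vanishes with probability $O(1/n)$ if linearly many weights are
odd and linearly many are even.

For Part 1 we keep the plan of \cite{VZ}, which is to expose the graph in three stages
around a fixed pair of vertices and to finish with the Littlewood--Offord inequality.
Here the second and third stages become two applications of Lemma \ref{lem:degrees},
and a parity check replaces the count of vanishing coefficients made in \cite{VZ}.

For Part 2 we take a different route. The number $w^G_2(x)$ is the sum of the degrees
of the neighbors of $x$. Hence, once all degrees are frozen, it depends only on the
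neighborhood of $x$. We condition on an orbit of a fixed family of disjoint switchings.
This freezes the degrees and leaves the neighborhoods of $\lfloor n/4\rfloor$ vertices
independent. The labels of these vertices typically fall into a set of size
$O(n^{3/2}\log n)$, which is much smaller than $n^2$, and Lemma \ref{lem:degrees} shows that
each label remains well spread. A birthday lemma (Lemma \ref{lem:birthday}) then
yields a coincidence.

Switchings are a standard tool, going back to McKay \cite{McKay}.
The idea of making independent switchings in disjoint $2\times2$ blocks, in order to create
independent randomness while keeping the degrees, is taken from Cook's work on random
regular digraphs \cite{Cook}. Birthday bounds for independent variables with different
distributions appear, for example, in \cite{ABDFS,AGMRS}. The version needed here has
a short proof by double counting, which we include without any claim of priority.

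\section{Walk counts in a random graph}\label{s:proof}

From now on, $G=G(n,1/2)$ and $n$ is sufficiently large. We omit the superscript $G$,
and write $N(v)$ for the neighborhood and $d(v)=w_1(v)$ for the degree of a vertex $v$.
The adjacency matrix of $G$ is $(A_{uv})$. To \emph{expose} a pair $\{u,v\}$ is to condition on
the value of $A_{uv}$. The values at the unexposed pairs remain independent and uniform in $\{0,1\}$.

\subsection{Probability preliminaries}

We start with the two classical inequalities.

\begin{lemma}[Hoeffding \cite{Hoeffding}]\label{lem:hoeffding}
If $X$ is a sum of $k$ independent random variables with values in $[0,c]$, then
$\prob{|X-\mean X|\ge t}\le2e^{-2t^2/(kc^2)}$ for all $t>0$.
\end{lemma}

\begin{lemma}[Erd\H{o}s--Littlewood--Offord \cite{Erdos}]\label{lem:ELO}
If $X_1,\ldots,X_k$ are independent and uniform in $\{0,1\}$, and $a_1,\ldots,a_k$ are non-zero
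reals, then $\prob{\sum_i a_iX_i=z}\le2^{-k}\binom{k}{\lfloor k/2\rfloor}\le k^{-1/2}$ for every real $z$.
\end{lemma}

The next lemma will be applied three times.

\begin{lemma}\label{lem:degrees}
Fix a function $f\colon[n]\to\bZ$ and non-empty sets $S,T\subset[n]$ such that $f$ is odd on $S$
and even on $T$. Expose any set of pairs that contains no pair between $S$ and $T$.
Whatever the outcome, the conditional probability that $\sum_v f(v)d(v)=0$ is at most $(|S||T|)^{-1/2}$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:edges}
\sum_v f(v)d(v)=\sum_{\{u,v\}}\bigl(f(u)+f(v)\bigr)A_{uv}.
\end{equation}
The $|S||T|$ pairs between $S$ and $T$ have odd, hence non-zero, coefficients.
Expose all the other pairs and apply Lemma \ref{lem:ELO}.
\end{proof}

Our birthday lemma allows the variables to have different distributions.

\begin{lemma}\label{lem:birthday}
Let $Y_1,\ldots,Y_m$ be independent discrete random variables, and let $Y'_i$ be an independent
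copy of $Y_i$. For a non-empty finite set $R$, put
$$
\delta=\sum_{i=1}^m\prob{Y_i=Y'_i}\quad\text{and}\quad
\varepsilon=\frac1m\sum_{i=1}^m\prob{Y_i\notin R}.
$$
Then the probability $q$ that $Y_1,\ldots,Y_m$ are pairwise distinct satisfies
$$
q\le\frac{(6+\delta)|R|}{m^2}+2\varepsilon.
$$
\end{lemma}

\begin{proof}
For $i<j$, let $\cE_{ij}$ be the event that $Y_i=Y_j$ and the other $m-2$ variables are pairwise distinct.
By independence, $\prob{\cE_{ij}}\ge q\,\prob{Y_i=Y_j}$.
If $\cE_{ij}$ occurs, then the value $Y_i$ is taken at most three times and no other value is repeated.
So at most three of these events occur simultaneously, and
$$
q\sum_{i<j}\prob{Y_i=Y_j}\le\sum_{i<j}\prob{\cE_{ij}}\le3.
$$
On the other hand, the Cauchy--Schwarz inequality gives
$$
2\sum_{i<j}\prob{Y_i=Y_j}+\delta
=\sum_z\Bigl(\sum_i\prob{Y_i=z}\Bigr)^2
\ge\frac1{|R|}\Bigl(\sum_{z\in R}\sum_i\prob{Y_i=z}\Bigr)^2
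=\frac{m^2(1-\varepsilon)^2}{|R|}.
$$
Multiplying by $q\le1$, we get $q(1-\varepsilon)^2\le(6+\delta)|R|/m^2$.
Finally, $q(1-\varepsilon)^2\ge q-2\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: Part 1}

Put $\Delta_k=w_k(1)-w_k(2)$. There are fewer than $n^2$ pairs of vertices, so by symmetry it is enough to show that
\begin{equation}\label{eq:pair}
\prob{\Delta_1=\Delta_2=\Delta_3=0}=O(n^{-5/2}).
\end{equation}
Let $f(v)=A_{1v}-A_{2v}$ and $g(v)=\sum_u f(u)A_{uv}$.
Counting walks by their next-to-last vertex, we obtain
$$
\Delta_2=\sum_v f(v)d(v)\quad\text{and}\quad\Delta_3=\sum_v g(v)d(v).
$$
Split $\{3,\ldots,n\}$ into the set $S$ where $f=\pm1$ and the set $T$ where $f=0$.
Split $T$ further into the set $T_1$ where $g$ is odd and the set $T_0$ where $g$ is even.
We expose $G$ in three stages.

\medskip

\noindent\textit{Stage 1: the pairs meeting $\{1,2\}$.}
These determine $f$, $S$, $T$, and $\Delta_1=\sum_{v\ge3}(A_{1v}-A_{2v})$.
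By Lemma \ref{lem:ELO}, $\prob{\Delta_1=0}\le(2n-4)^{-1/2}$.
Since $|S|\sim\bind(n-2,1/2)$, Lemma \ref{lem:hoeffding} shows that
\begin{equation}\label{eq:ST}
|S|,|T|\ge n/3
\end{equation}
with probability $1-e^{-\Omega(n)}$. Fix an outcome of this stage satisfying \eqref{eq:ST}.

\medskip

\noindent\textit{Stage 2: the remaining pairs meeting $S$.}
After this stage only the pairs inside $T$ are unexposed. As $f$ vanishes on $T$,
both $\Delta_2$ and $g$ are then determined.
By Lemma \ref{lem:degrees} for $f,S,T$, this stage gives $\Delta_2=0$ with probability at most $3/n$.
For $v\in T$, the parity of $g(v)$ is that of $|N(v)\cap S|$; the terms $u=1,2$ in $g(v)$ cancel because
$f(1)=-f(2)$ and $A_{1v}=A_{2v}$. These parities are independent and uniform.
Hence $|T_1|\sim\bind(|T|,1/2)$, and
\begin{equation}\label{eq:TT}
|T_0|,|T_1|\ge n/10
\end{equation}
with probability $1-e^{-\Omega(n)}$. Fix an outcome of this stage satisfying \eqref{eq:TT}.

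\medskip

\noindent\textit{Stage 3: the pairs inside $T$.}
By Lemma \ref{lem:degrees} for $g,T_1,T_0$, this stage gives $\Delta_3=0$ with probability at most $10/n$.

\medskip

Multiplying the three conditional bounds, and adding the probability that \eqref{eq:ST} or \eqref{eq:TT} fails, we get
$$
\prob{\Delta_1=\Delta_2=\Delta_3=0}\le\frac1{\sqrt{2n-4}}\cdot\frac3n\cdot\frac{10}n+e^{-\Omega(n)},
$$
which proves \eqref{eq:pair}.\qed

\subsection{Proof of Theorem \ref{thm:main}: Part 2}

Let $m=\lfloor n/4\rfloor$, and fix $4m$ distinct vertices $x_i,\bar x_i,y_i,\bar y_i$, where $i\in[m]$.
We will find a coincidence among the labels
$$
Y_i=\bw_2(x_i)=\Bigl(d(x_i),\sum_{v\in N(x_i)}d(v)\Bigr),\qquad i\in[m].
$$

For $i,j\in[m]$, the \emph{block} $B_{ij}$ consists of the four vertex pairs between $\{x_i,\bar x_i\}$
and $\{y_j,\bar y_j\}$. Different blocks have no pair in common. A block is \emph{active} if its
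set of edges is exactly one of the two matchings
$$
\{x_iy_j,\ \bar x_i\bar y_j\}\quad\text{and}\quad\{x_i\bar y_j,\ \bar x_iy_j\},
$$
which happens with probability $1/8$. To \emph{switch} an active block is to replace its matching
by the other one. This changes no degree, keeps the block active, and does not affect other blocks.
The \emph{orbit} of $G$ is the set of all graphs obtained from $G$ by switching some of its active blocks.
The orbits partition the set of graphs on $[n]$.

Independently of $G$, toss a fair coin for every block, and switch those active blocks whose coins show heads.
Call the resulting graph $G'$, and let $Y'_i=\bw^{G'}_2(x_i)$.
The following three claims supply what Lemma \ref{lem:birthday} needs.

\begin{claim}\label{cl:indep}
Conditioned on the orbit of $G$, the labels $Y_1,\ldots,Y_m$ are independent, and $Y'_i$ is
an independent copy of $Y_i$.
\end{claim}

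\begin{subproof}
Conditioned on its orbit, $G$ is uniform in it. This means that each active block chooses one
of its two matchings uniformly and independently, and everything else is fixed.
All degrees are fixed as well, so $Y_i$ is a function of $N(x_i)$, and hence of the choices
in $B_{i1},\ldots,B_{im}$. For different $i$ these families of blocks are disjoint, which proves
the first assertion. The second holds because, given $G$, the graph $G'$ is uniform in the orbit of $G$.
\end{subproof}

In the other two claims we do not condition on the orbit.

\begin{claim}\label{cl:range}
There is a set $R\subset\bZ^2$ of size $O(n^{3/2}\log n)$ such that $\prob{Y_i\notin R}\le4/n$ for all $i$.
\end{claim}

\begin{subproof}
Let $R$ consist of the points $(a,b)\in\bZ^2$ with
$$
|a-(n-1)/2|\le\sqrt{n\ln n}\quad\text{and}\quad|b-an/2|\le n\sqrt{\ln n}.
$$
By Lemma \ref{lem:hoeffding}, $a=d(x_i)$ violates the first inequality with probability at most $2/n^2$.
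Now expose the pairs containing $x_i$. Every neighbor of $x_i$ has expected degree $1+(n-2)/2=n/2$,
so $b=w_2(x_i)$ has mean $an/2$. By \eqref{eq:edges}, applied to the indicator of $N(x_i)$, the number $b$ is
a constant plus a sum of fewer than $n^2/2$ independent variables with values in $[0,2]$.
By Lemma \ref{lem:hoeffding} again, the second inequality fails with probability at most $2/n$.
\end{subproof}

\begin{claim}\label{cl:spread}
$\prob{Y_i=Y'_i}=O(1/n)$, uniformly in $i$.
\end{claim}

\begin{subproof}
Let $f$ be the indicator of the neighborhood of $x_i$ in $G$ minus the indicator of its neighborhood in $G'$.
The two graphs have the same degrees, so $Y_i=Y'_i$ exactly when $\sum_v f(v)d(v)=0$.
Expose all coins and all pairs of $G$ meeting $\{x_i,\bar x_i\}$. This determines $f$: it equals $\pm1$ on the set
$$
S=\bigcup\bigl\{\{y_j,\bar y_j\}:B_{ij}\text{ is switched}\bigr\}
$$
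and vanishes elsewhere. Since $|S|/2\sim\bind(m,1/16)$, we have $|S|\ge m/16$ with probability $1-e^{-\Omega(n)}$.
The set $T=[n]\setminus(S\cup\{x_i,\bar x_i\})$ always has at least $n/2-2$ vertices,
and no pair between $S$ and $T$ has been exposed. Lemma \ref{lem:degrees} gives the claim.
\end{subproof}

By Claim \ref{cl:indep}, Lemma \ref{lem:birthday} applies within each orbit, with the set $R$ from
Claim \ref{cl:range}. Its bound is affine in $\delta$ and $\varepsilon$, so averaging over the orbits simply
replaces the conditional probabilities by unconditional ones. By Claims \ref{cl:range} and \ref{cl:spread},
\begin{align*}
\prob{Y_1,\ldots,Y_m\text{ are pairwise distinct}}
&\le\frac{|R|}{m^2}\Bigl(6+\sum_{i=1}^m\prob{Y_i=Y'_i}\Bigr)+\frac2m\sum_{i=1}^m\prob{Y_i\notin R}\\
&=O\Bigl(\frac{n^{3/2}\log n}{n^2}\Bigr)+O\Bigl(\frac1n\Bigr)=O(n^{-1/2}\log n).
\end{align*}
This proves Part 2, and with it Theorem \ref{thm:main}.\qed

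\end{document}
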